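\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\be}{\mathbf e}
\newcommand{\vo}{v_{\mathrm{oct}}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Tetrahedron equation and hyperbolic volume]
{Tetrahedron equation and hyperbolic volume:\\
a refutation of the Bazhanov--Baxter free energy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

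The $N$-state Bazhanov--Baxter model is the basic finite-state solution of the tetrahedron equation. Since 1993 its partition function per site has been taken to be $\kappa_N=\kappa_2^{2(N-1)/N}$, which is bounded in $N$. We prove that this formula is false. For every $N\ge5$ it fails on an open set of physical parameters, and at every physical parameter it fails for all large $N$. We also determine the true behavior as $N\to\infty$. It is $\kappa_N\sim C\exp\bigl((N-2)\vo/2\pi\bigr)$, where $\vo$ is the volume of the regular ideal hyperbolic octahedron and $C$ is an explicit trigonometric function of the spectral parameters.

\section{Introduction}

The tetrahedron equation
\[
R_{1,2,4}R_{1,3,5}R_{2,3,6}R_{4,5,6}=R_{4,5,6}R_{2,3,6}R_{1,3,5}R_{1,2,4}
\]
makes the layer transfer matrices of a three-dimensional (3D) lattice model commute. A trace along one lattice direction turns a solution into a sequence of solutions of the Yang--Baxter equation. Kuniba, Okado and Sergeev \cite{KOS} carried this out for products of the $q$-oscillator operators of \cite{BS}, and recognized the outcome as quantum $R$ matrices. The prototype of this passage between 2D and 3D, which they recall, is the $N$-state model of Bazhanov and Baxter \cite{BB92,KMS,SMS}. For $N=2$ it is Zamolodchikov's model \cite{Z,B83}. Up to boundary conditions, $n$ of its layers form the $sl_n$ chiral Potts model.

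The purpose of commuting transfer matrices is to compute the partition function per site. Baxter \cite{B86} derived it for $N=2$. Bazhanov and Baxter \cite{BB93} extended his method to all $N$ and obtained
\begin{equation}\label{BB}
\log\kappa_N=\frac{2(N-1)}{N}\log\kappa_2 .
\end{equation}
The derivation involves unproved assumptions on the thermodynamic limit. The formula has nevertheless stood for over thirty years as a principal exact result of the subject.

In this paper we show that \eqref{BB} is wrong for every $N\ge5$, and we find the correct asymptotics for large $N$. The model depends on a spherical triangle with angles $\theta_1,\theta_2,\theta_3$. Put $\alpha_0=\frac12(\theta_1+\theta_2+\theta_3-\pi)$ and $\alpha_i=\theta_i-\alpha_0$. In the normalization of \cite{BB93}, Theorem \ref{th:main} states that
\begin{equation}\label{asym}
\kappa_N=(1+o(1))\,
\frac{\sqrt{2\sin\theta_1\sin\theta_2\sin\theta_3}}{4\prod_{i=0}^3\cos(\alpha_i/2)}\,
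\exp\Bigl(\frac{(N-2)\,\vo}{2\pi}\Bigr)\qquad(N\to\infty).
\end{equation}
Thus the free energy grows linearly in $N$, whereas \eqref{BB} keeps it bounded. The slope is a hyperbolic volume, as in Kashaev's volume conjecture \cite{K}. Here the infinite volume limit is taken first, at fixed $N$.

The Boltzmann weights are complex, so the difficulty is to rule out cancellations. We use the trace reduction with a single layer, twisted by a symmetry of the transfer matrix. This trace is computable, and it bounds the largest eigenvalue from below. That already refutes \eqref{BB}. To obtain \eqref{asym} we evaluate a torus of side about $\log^2N$ by a saddle point method, and compare it with the infinite lattice.

Section \ref{sec:model} defines the model and reviews earlier work. The results are stated in Section \ref{sec:main}. Sections \ref{sec:I}, \ref{sec:II} and \ref{sec:III} contain the proofs. The first two of these are elementary and give the refutation. The last proves \eqref{asym}.

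We write $\ii=\sqrt{-1}$, $\Z_N=\Z/N\Z$ and $\spr(T)$ for the spectral radius of a matrix $T$. We also set
\[
\omega^\zeta=e^{2\pi\ii\zeta/N},\qquad
\Lambda(\vartheta)=-\int_0^\vartheta\log|2\sin y|\,dy,\qquad
\vo=8\Lambda(\pi/4)=3.6638\ldots
\]
The function $\Lambda$ is odd and has period $\pi$. The number $\vo$ is four times Catalan's constant.

\section{The Bazhanov--Baxter model}\label{sec:model}

Definitions and normalizations are those of \cite[Secs.~1.2, 2.2, 2.3]{BB93}.

\subsection{Cyclic dilogarithm}
For $v^N\notin[1,\infty)$ let $\Delta(v)$ be the principal $N$th root of $1-v^N$. Define $w(v,a)$ for $a\in\Z_N$ by
\begin{equation}\label{w}
\frac{w(v,a)}{w(v,a-1)}=\frac{\Delta(v)}{1-\omega^av},\qquad \prod_{a\in\Z_N}w(v,a)=1 .
\end{equation}
This fixes $w$ up to an $N$th root of unity, which will not matter. Up to such a root, \eqref{w} gives
\begin{equation}\label{conj}
w(\omega^{-1}\bar v,-a)=1\big/\,\overline{w(v,a)},\qquad w(\omega^{-1}v,a)=w(v,a-1).
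\end{equation}

\subsection{Boltzmann weights}
A spherical triangle is determined by two angles and the side between them. So the physical parameters are
\[
\theta=(\theta_1,\theta_2,a_3)\in\Theta=(0,\pi)^3,\qquad
\cos\theta_3=\sin\theta_1\sin\theta_2\cos a_3-\cos\theta_1\cos\theta_2 .
\]
Put $P=\tan\frac{\theta_1}2\tan\frac{\theta_2}2$ and $Q=\cot\frac{\theta_1}2\tan\frac{\theta_2}2$, and
\begin{gather*}
\xi_3=\log P-\ii a_3,\qquad \xi_4=\log Q-\ii(\pi+a_3),\qquad v_3=e^{\xi_3/N},\qquad v_4=e^{\xi_4/N},\\
A(t)=w(v_3,t),\qquad B(t)=\frac1{w(v_4,t)},\qquad
\rho=\frac{\mu^{(N-1)/N}}N,\qquad \mu=\frac{\sin\theta_3}{2\prod_{i=0}^3\cos(\alpha_i/2)} .
\end{gather*}

Place a spin $s(x)\in\Z_N$ at each site of the torus $\Z_l\times\Z_m\times\Z_n$. For the cube with lowest corner $x$ write
\[
s_{ijk}=s\bigl(x+(i,j,k)\bigr),\qquad \eta_{ij}=s_{ij0}-s_{ij1},\qquad Ds(x)=s_{000}-s_{010}+s_{111}-s_{101}.
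\]
The weight of this cube is a sum over a center spin $\sigma=\sigma(x)$:
\begin{equation}\label{V}
V=\rho\sum_{\sigma\in\Z_N}\overline{A(\eta_{00}-\sigma)}\,B(\eta_{10}-\sigma)\,
\overline{B(\eta_{01}-\sigma)}\,A(\eta_{11}-\sigma)\,\omega^{\sigma Ds}.
\end{equation}
This is \cite[eq.~(1.12)]{BB93}. The spins $s_0,s_1,s_2,s_3$ there are $s_{000},s_{011},s_{101},s_{110}$, and $\bar s_j$ is opposite to $s_j$. The other two parameters there are $v_1=\omega^{-1}\bar v_3$ and $v_2=\omega^{-1}\bar v_4$, and we have removed them by \eqref{conj}.

The partition function is $Z_{l,m,n}=\sum_s\prod_{\rm cubes}V$. It equals $\Tr T_{l,m}^{\,n}$, where $T_{l,m}$ is the layer transfer matrix in the third direction. We define
\[
\kappa_N=\kappa_N(\theta)=\limsup_{l,m,n\to\infty}|Z_{l,m,n}|^{1/lmn},
\]
the three sides tending to infinity independently. If the thermodynamic limit in \cite{BB93} exists, its modulus is $\kappa_N$.

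\subsection{Cells}\label{ss:cells}
For $d_1,d_2,t\in\Z_N$ set
\[
g_{d_1,d_2}(t)=\overline{A(t)}\,B(t+d_1)\,\overline{B(t+d_2)}\,A(t+d_1+d_2),
\]
\[
G=\max_{d_1,d_2,t}|g_{d_1,d_2}(t)|,\qquad G'=\max_{d,t}|g_{d,-d}(t)| .
\]
Let $\be_1,\be_2,\be_3$ be the unit vectors and $\eta(x)=s(x)-s(x+\be_3)$. Take the first two factors in \eqref{V} from the cube $x$, and the next two from the cube $x-\be_2$. Their product
\[
C_x=\overline{A(\eta(x)-\sigma(x))}\,B(\eta(x+\be_1)-\sigma(x))\,
\overline{B(\eta(x)-\sigma(x-\be_2))}\,A(\eta(x+\be_1)-\sigma(x-\be_2))
\]
is a value of some $g_{d_1,d_2}$. We call it the weight of the \emph{cell} $x$. Every factor belongs to exactly one cell, so
\begin{equation}\label{Zcell}
Z_{l,m,n}=\rho^{lmn}\sum_{s,\sigma}\prod_xC_x\,\omega^{\sigma(x)Ds(x)},\qquad |C_x|\le G.
\end{equation}

\subsection{Earlier results and present work}
Formula \eqref{BB} is still quoted as the exact solution in the recent paper \cite[Sec.~4.2]{BKMS}. The only discrepancy known to us was found by Boos and Mangazeev \cite{BM}. It concerns Baxter's formula for three layers at $N=2$, not the bulk limit.

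The cell weight is a ratio of four cyclic dilogarithms with one linear relation among the arguments. The vertex weights of \cite{SMS} and Kashaev's $R$ matrix have the same shape. Garoufalidis and L\^e \cite{GL} showed that the entries of the $R$ matrix for the Kashaev invariant grow at most at the rate $\vo/2\pi$, and Lemma \ref{le:vol} is a version of their extremal problem. What is new here is that this growth survives the oscillating sum over an infinite lattice. An unexpected bulk energy under periodic boundary conditions was observed numerically for a non-Hermitian $\Z_N$ spin chain by Alcaraz and Batchelor \cite{AB}. None of these results is used in the proofs.

\section{Main result: The partition function per site}\label{sec:main}

\begin{theorem}\label{th:main}
The asymptotic formula \eqref{asym} holds for every $\theta\in\Theta$. In particular, at each $\theta\in\Theta$ the relation \eqref{BB} fails for all sufficiently large $N$.
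\end{theorem}

\begin{theorem}\label{th:five}
For every $N\ge5$ there is a nonempty open subset of $\Theta$ on which
\[
\kappa_2^{2(N-1)/N}<1.1\qquad\text{and}\qquad\kappa_N\ge\rho G'>1.2 .
\]
\end{theorem}

The next theorem locates $\kappa_N$ within a factor $N^2$, for all $N$. Its second part shows that the failure of \eqref{BB} is not caused by the upper limit in our definition.

\begin{theorem}\label{th:bounds}
Let $N\ge2$.
\begin{enumerate}
\item For every $\theta\in\Theta$ one has $\rho G\le\kappa_N\le N^2\rho G$.
\item For almost every $\theta\in\Theta$,
\[
\liminf_{L\to\infty,\ N\mid L}\ \spr(T_{L,L})^{1/L^2}\ge\rho G' .
\]
\end{enumerate}
\end{theorem}

We shall see in \eqref{Glarge} that $\rho G'$ grows at the exponential rate $\vo/2\pi$. So in both Theorems \ref{th:main} and \ref{th:five}, at almost every parameter, the transfer matrix of every large square layer with side divisible by $N$ has an eigenvalue exponentially larger than \eqref{BB} allows.

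We do not obtain a closed formula for $\kappa_N$ at finite $N$. Our bounds do not decide \eqref{BB} for $N=3,4$, and they do not conflict with Baxter's formula for $N=2$. The commutativity and symmetry relations of \cite{BB92,BB93} are unaffected.

\section{Proof Part I: The trace over one layer}\label{sec:I}

\subsection{Power sums}
For complex numbers $z_1,\dots,z_p$, the poles of $\sum_j(1-z_jy)^{-1}$ cannot cancel, since multiplicities are positive. Hence
\begin{equation}\label{ps}
\limsup_{n\to\infty}\Bigl|\sum_jz_j^n\Bigr|^{1/n}=\max_j|z_j| .
\end{equation}
Applying this to the $z_j^N$ shows that $n$ may be restricted to multiples of $N$. In particular
\begin{equation}\label{spr}
\limsup_{n\to\infty}|Z_{l,m,n}|^{1/n}=\spr(T_{l,m}).
\end{equation}

\subsection{A twisted trace}
Let $l,m$ be multiples of $N$ and fix $d_1,d_2\in\Z_N$. Put $\tilde g(t)=\omega^{d_2t}g_{d_1,d_2}(t)$, and
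\[
\lambda_\beta=\sum_{t\in\Z_N}\prod_{k=1}^m\tilde g(t+\beta_k)\quad(\beta\in\Z_N^m),\qquad
F_{l,m}=\frac1N\sum_{\beta\in\Z_N^m}\lambda_\beta^{\,l}.
\]

\begin{proposition}\label{pr:one}
$\spr(T_{l,m})\ge\rho^{lm}|F_{l,m}|$.
\end{proposition}

\begin{proof}
Write $T(s,s')$ for the entry of $T=T_{l,m}$ with lower layer $s$ and upper layer $s'$. For a function $s$ on a layer let $\chi(s)=s_{00}-s_{10}-s_{01}+s_{11}$ be its mixed difference. In \eqref{V} we have
\[
Ds=\chi(s)+\eta_{10}-\eta_{11},\qquad \eta=s-s' .
\]
The function $u(x)=d_1x_1+d_2x_2$ is well defined on the layer, and $\chi(u)=0$. Therefore $T(s+u,s'+u)=T(s,s')$. In other words, $T$ commutes with the permutation matrix $U$ that shifts $s$ by $u$. The eigenvalues of $TU^{\pm1}$ thus have the same moduli as those of $T$, and
\begin{equation}\label{tr}
\Bigl|\sum_sT(s,s-u)\Bigr|\le N^{lm}\spr(T).
\end{equation}

On the left $\eta=u$, so $\eta_{10}-\eta_{11}=-d_2$. With $t(x)=u(x)-\sigma(x)$, the sum becomes
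\[
\rho^{lm}\sum_\sigma\prod_x\omega^{-d_2u(x)}\tilde g(t(x))\ \sum_s\omega^{\sum_x\sigma(x)\chi(s)(x)} .
\]
The sum over $s$ is $N^{lm}$ if $\chi(\sigma)=0$, and is zero otherwise. The condition $\chi(\sigma)=0$ means that $t(x)=\beta'_{x_1}+\beta_{x_2}$. Each such $t$ comes from exactly $N$ pairs $(\beta',\beta)$. So the left side of \eqref{tr} equals $(N\rho)^{lm}|F_{l,m}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounds}]
(1) The upper bound is immediate from \eqref{Zcell}. For the lower bound choose $d_1,d_2$ with $\max|\tilde g|=G$, and let $l,m$ run over multiples of $N$. By \eqref{ps},
\[
\limsup_{l}|F_{l,m}|^{1/l}=\max_\beta|\lambda_\beta|\ge|\lambda_0|=\Bigl|\sum_t\tilde g(t)^m\Bigr|,
\qquad \limsup_m|\lambda_0|^{1/m}=G .
\]
Proposition \ref{pr:one} and \eqref{spr} now give $\kappa_N\ge\rho G$.

(2) We first exclude ties. We have $|g_{d,-d}(t)|=|A(t)|^2|B(t+d)B(t-d)|$. For $0\le t'<t<N$, the ratio $|g_{d,-d}(t)/g_{d,-d}(t')|$ is a real analytic function of the coordinates $(P,Q,a_3)$ on $\Theta$. It is not constant. Indeed $B$ does not depend on $P$, while
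\[
\log|A(t)/A(t')|=\re\Bigl(v_3\sum_{t'<j\le t}\omega^j\Bigr)+O(|v_3|^2)\qquad(P\to0),
\]
and the sum is nonzero. So for almost every $\theta$, each $|g_{d,-d}|$ has a unique maximum point.

Take $(d_1,d_2)=(d,-d)$ attaining $G'$, and divide $\tilde g$ by its value at the maximum point. All other values then have modulus at most some $\epsilon<1$. It suffices to show that $F_{L,L}\to1$.

Let $L-p$ be the largest multiplicity of a value in $\beta$. For $p=0$ we have $\lambda_\beta^L=(1+O(\epsilon^L))^L\to1$, and there are $N$ such $\beta$.

Now let $p\ge1$. Every product in $\lambda_\beta$ has at least $p$ factors bounded by $\epsilon$, and all products but one have at least $L/2$ such factors. Hence, for large $L$,
\[
|\lambda_\beta|\le\epsilon^p+N\epsilon^{\max(p,L/2)}\le\epsilon^{p/2}.
\]
There are at most $N(NL)^p$ vectors $\beta$ with a given $p$. Their total contribution to $F_{L,L}$ is at most $\sum_{p\ge1}(NL\epsilon^{L/2})^p$, which tends to zero.
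\end{proof}

\section{Proof Part II: Failure of the formula for $N\ge5$}\label{sec:II}

We work near $\theta^*=(\pi/3,\pi/3,0)$, the limit of small equilateral triangles. At this point
\[
v_3=y:=3^{-1/N},\qquad v_4=\omega^{-1/2},\qquad \mu=2/3 .
\]
The weights extend continuously to $\theta^*$.

\begin{lemma}\label{le:R}
At $\theta^*$ one has $\rho G'>1.22$ for all $N\ge5$.
\end{lemma}

\begin{proof}
By \eqref{conj}, $|A(-1)|=|A(0)|^{-1}$ and $|B(-t)|=|B(t)|^{-1}$. Write $\Delta=\Delta(v_3)=(2/3)^{1/N}$. Then \eqref{w} gives
\[
|A(0)|^2=\frac{\Delta}{1-y},\qquad |A(1)|^2=\frac{\Delta^3}{(1-y)|1-\omega y|^2}.
\]
For $d=\lfloor N/2\rfloor$ it also gives
\[
|B(1+d)B(1-d)|=\Bigl|\frac{B(d+1)}{B(d-1)}\Bigr|
=\frac{|1-\omega^{d+1/2}|\,|1-\omega^{d-1/2}|}{2^{2/N}}\ge\frac{4\cos(\pi/N)}{2^{2/N}} .
\]
Put $h=(\log3)/N$, so that $|1-\omega y|^2=4y\bigl(\sinh^2\frac h2+\sin^2\frac\pi N\bigr)$. We obtain
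\[
\rho\,|g_{d,-d}(1)|\ge\frac{2\cos(\pi/N)}{3N(e^h-1)\bigl(\sinh^2\frac h2+\sin^2\frac\pi N\bigr)} .
\]
The numerator increases with $N$, while $N(e^h-1)$ and the last bracket decrease. For $N=5$ the right side exceeds
\[
\frac{1.618}{3\cdot1.229\cdot0.358}>1.22 .\qedhere
\]
\end{proof}

For $N=2$ put
\[
K=\begin{pmatrix}A(0)&A(1)\\A(1)&-A(0)\end{pmatrix}.
\]
Its singular values are $|A(0)\pm\ii A(1)|$, so exchanging $A(0)$ and $A(1)$ does not change its norm.

\begin{lemma}\label{le:two}
For all $\theta\in\Theta$ one has $\kappa_2\le\rho\|K\|^2\max|B|^2$. The right side equals $1$ at $\theta^*$.
\end{lemma}

\begin{proof}
The transfer matrix in the first direction factorizes as $\rho^{mn}Y^{\mathsf T}X$ through the center spins. Here $X(\sigma,s)$ is the product, over the cubes of a layer, of
\begin{equation}\label{gate}
\bigl[A(s_{110}+s_{111}+\sigma)(-1)^{\sigma s_{111}}\bigr]\,
\bigl[B(s_{100}+s_{101}+\sigma)(-1)^{\sigma s_{101}}\bigr],
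\end{equation}
and $Y$ is the product of the remaining factors of \eqref{V}.

Write $X$ as a sum of at most $2^{m+n}$ operators by prescribing the values of $s$ on the lines $x_2=0$ and $x_3=0$. In each of them, treat the cubes in decreasing lexicographic order of $(x_2,x_3)$. At each step replace the spin $s_{111}$ by $\sigma$, with amplitude \eqref{gate}. The spins $s_{100},s_{101},s_{110}$ are then either prescribed or not yet replaced. So the step is a controlled $2\times2$ matrix of norm $\|K\|$, followed by a diagonal matrix. Hence
\[
\|X\|\le2^{m+n}\bigl(\|K\|\max|B|\bigr)^{mn}.
\]
The same bound holds for $Y$, on replacing $s_{000}$ in increasing order. Since $|Z|\le2^{mn}(\rho^{mn}\|X\|\|Y\|)^l$, the first claim follows.

At $\theta^*$ we have $|B|=1$, and $A$ is real. So
\[
\|K\|^2=A(0)^2+A(1)^2=\frac{2}{\sqrt{1-y^2}}=\frac1\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:five}]
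Both $\rho G'$ and the bound in Lemma \ref{le:two} are continuous at $\theta^*$. So for $\theta\in\Theta$ near $\theta^*$ we have $\rho G'>1.2$ and $\kappa_2<1.04$. Now use Theorem \ref{th:bounds}(1) and $1.04^2<1.1$.
\end{proof}

\begin{remark}
The calculation in \cite[Sec.~3]{BB93} is made for a modified model, in which the center spins on every line in the third direction sum to zero. This does not rescue \eqref{BB}. The modified partition function is $N^{-lm}\sum_k\Tr T_k^{\,n}$. Here $k$ runs over $\Z_N^{lm}$, and $T_k$ has the extra factor $\omega^{k(x_1,x_2)\sigma}$ in \eqref{V}. Since $T_0=T_{l,m}$, \eqref{ps} shows that all our lower bounds persist. The extra factors are diagonal and unitary, so Lemma \ref{le:two} persists too.
\end{remark}

\section{Proof Part III: Large $N$}\label{sec:III}

Fix $\theta\in\Theta$. The constants $c,C>0$ and all implied constants depend on $\theta$ only.

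\subsection{The weight of one cell}

\begin{lemma}\label{le:w}
Let $v=e^{\xi/N}$, with $\xi$ fixed and $e^\xi\notin\R$. Using the principal branch of the dilogarithm, put
\[
F(\zeta)=\Bigl(\zeta+\frac{1-N}2\Bigr)\log\Delta(v)+\frac N{2\pi\ii}\Li(v\omega^{\zeta+1/2}).
\]
\begin{enumerate}
\item $\log|w(v,a)|=\frac N\pi\Lambda(\pi a/N)+O(\log N)$, uniformly in $a$.
\item There are constants $c_N$ with $|c_N|\to1$, and holomorphic functions $\varepsilon=O(1/N)$ on the strip $N/10<\re\zeta<9N/10$, such that $w(v,a)=c_Ne^{F(a)+\varepsilon(a)}$ at the integers of the strip.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=\min(\re\zeta,N-\re\zeta)$. For a suitable constant $C$, the function $F$ is holomorphic where $\delta>C$. There
\[
F'(\zeta)=\log\Delta-\log(1-v\omega^{\zeta+1/2}),\qquad F''(\zeta)=O(1/\delta).
\]
Define
\[
\tilde F(\zeta)=\int_\R F(\zeta+\ii y)\,\frac{\pi\,dy}{2\cosh^2\pi y}.
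\]
The kernel is an even probability density, so $\varepsilon:=\tilde F-F=O(1/\delta)$. Integrate $F(\zeta-\frac12+z)\,\pi^2/\sin^2\pi z$ around the strip $|\re z|<\frac12$. The residue theorem gives
\[
\tilde F(\zeta)-\tilde F(\zeta-1)=F'(\zeta-\tfrac12).
\]
By \eqref{w}, $w(v,a)=c_Ne^{\tilde F(a)}$ for all but $O(1)$ values of $a\in[0,N)$, with a constant $c_N$.

The exceptional values lie near the ends of the interval. There the increments of $\log|w|$ and the values of $\re F$ are $O(\log N)$. Thus
\[
\log|w(v,a)|=\log|c_N|+\re F(a)+r_a,\qquad\sum_{a=0}^{N-1}|r_a|=O(\log N).
\]
Sum this over $a$. The left side sums to zero. The identity
\[
\sum_{a}\Li(v\omega^{a+1/2})=\frac1N\Li(-v^N)
\]
gives $\sum_aF(a)=O(1)$. Hence $\log|c_N|=O(N^{-1}\log N)$, which proves (2).

Finally, $\im\Li(e^{2\ii\vartheta})=2\Lambda(\vartheta)$. Moving a point of the unit circle by $O(1/N)$ changes $\Li$ by $O(N^{-1}\log N)$. This proves (1).
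\end{proof}

\begin{lemma}\label{le:vol}
If $\vartheta_1+\dots+\vartheta_4\in\pi\Z$, then
\[
\sum_i\Lambda(\vartheta_i)\le\frac{\vo}2-c\sum_i\operatorname{dist}\Bigl(\vartheta_i,\frac\pi4+\pi\Z\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Work modulo $\pi$. If some $\vartheta_i$ is $0$, the sum is at most $3\Lambda(\pi/6)<1.53$, whereas $\vo/2>1.83$. At any other maximum point the numbers $|\sin\vartheta_i|$ are equal, so $\vartheta_i=\pm\vartheta$ for some $\vartheta$.

If the signs are not all equal, the constraint forces the sum to be zero. If they are all equal, then $4\vartheta=0$. So the unique maximum is at $\vartheta_1=\dots=\vartheta_4=\pi/4$. It is nondegenerate because $\Lambda''(\pi/4)=-1$.
\end{proof}

Write the four arguments in $C_x$, in the order of Section \ref{ss:cells}, as
\[
\tfrac N4+\tau_{00},\qquad \tfrac{3N}4+\tau_{10},\qquad \tfrac{3N}4+\tau_{01},\qquad \tfrac N4+\tau_{11}\qquad(|\tau_{ij}|\le N/2).
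\]
Then $\tau_{00}+\tau_{11}\equiv\tau_{10}+\tau_{01}$ modulo $N$. Lemmas \ref{le:w}(1) and \ref{le:vol} give
\begin{equation}\label{far}
\log|C_x|\le\frac{N\vo}{2\pi}-\frac cN\sum\tau_{ij}^2+O(\log N).
\end{equation}
Taking $t=\lfloor N/4\rfloor$ and $d=\lfloor N/2\rfloor$ in the definition of $G'$, we also get
\begin{equation}\label{Glarge}
\log(\rho G')=\frac{N\vo}{2\pi}+O(\log N),\qquad \log(\rho G)=\frac{N\vo}{2\pi}+O(\log N).
\end{equation}

Lemma \ref{le:w}(2) extends $A$ and $B$ holomorphically near $N/4$ and $3N/4$. Taylor's formula gives
\begin{align*}
\log\frac{A(N/4+\tau)}{A(N/4)}&=-\tau\log(1-\ii)-\frac{\pi(1+\ii)}{2N}\tau^2+\cdots,\\
\log\frac{B(3N/4+\tau)}{B(3N/4)}&=\tau\log(1+\ii)-\frac{\pi(1-\ii)}{2N}\tau^2+\cdots.
\end{align*}
For $|\tau|\le N^{3/5}$ the dots are holomorphic and $O\bigl((1+|\tau|)N^{-1}+|\tau|^3N^{-2}\bigr)$. In this range $\tau_{00}+\tau_{11}=\tau_{10}+\tau_{01}$, so the real linear terms cancel in $C_x$. With an error of the same kind,
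\begin{multline}\label{near}
\log\frac{C_x}{\gamma_N}=\frac{\pi\ii}4(\tau_{11}+\tau_{10}-\tau_{01}-\tau_{00})-\frac\pi{2N}\sum\tau_{ij}^2\\
-\frac{\pi\ii}{2N}(\tau_{11}^2+\tau_{01}^2-\tau_{00}^2-\tau_{10}^2)+\cdots,
\end{multline}
where $\gamma_N=|A(N/4)B(3N/4)|^2$.

To evaluate $\gamma_N$, note that for fixed $\vartheta\in(0,2\pi)$
\[
\re F\Bigl(\frac{N\vartheta}{2\pi}\Bigr)=\frac N\pi\Lambda\Bigl(\frac\vartheta2\Bigr)+\frac{\vartheta-\pi}{2\pi}\log|1-e^\xi|
-\re\Bigl[\Bigl(\frac12+\frac\xi{2\pi\ii}\Bigr)\log(1-e^{\ii\vartheta})\Bigr]+o(1).
\]
Therefore
\begin{align*}
\log|A(N/4)|&=\frac{N\vo}{8\pi}-\frac14\log|1-e^{\xi_3}|+\frac18\log P-\frac{\pi-a_3}{4\pi}\log2+o(1),\\
\log|B(3N/4)|&=\frac{N\vo}{8\pi}-\frac14\log|1-e^{\xi_4}|+\frac18\log Q-\frac{a_3}{4\pi}\log2+o(1).
\end{align*}
The formula for $\cos\theta_3$ gives
\[
|1-e^{\xi_3}|=\frac{\sin\frac{\theta_3}2}{\cos\frac{\theta_1}2\cos\frac{\theta_2}2},\qquad
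|1-e^{\xi_4}|=\frac{\cos\frac{\theta_3}2}{\sin\frac{\theta_1}2\cos\frac{\theta_2}2}.
\]
Hence
\begin{equation}\label{gamma}
\gamma_N=(1+o(1))\,\frac12\sqrt{\frac{\sin\theta_1\sin\theta_2}{\sin\theta_3}}\;e^{N\vo/2\pi}.
\end{equation}

\subsection{Laplace's method in growing dimension}
From now on
\[
L=2\lceil\log^2N\rceil,\qquad r=N^{1/20}.
\]
An oscillating Gaussian sum in $L^3$ variables can be exponentially smaller than the sum of its absolute values. So a crude estimate of the cubic terms is not enough, and we use the following lemma.

\begin{lemma}\label{le:lap}
Let $\nu\le2L^3$, and let $S$ be a complex symmetric $\nu\times\nu$ matrix with $\re S\ge L^{-C}$ and $\|S\|\le L^C$. Let $E$ be holomorphic on the ball $|y|<r$ of $\C^\nu$, with $|E|\le N^{-1/4}$. For $b,y_0\in\R^\nu$ put
\[
I=N^{-\nu/2}|\det S|^{1/2}\sum_{\substack{y\in y_0+N^{-1/2}\Z^\nu\\|y|\le r/2}}
e^{-\pi y^{\mathsf T}Sy+2\pi\ii b\cdot y+E(y)} .
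\]
Then $|I|\le1+o(1)$, and $|I|=1+o(1)$ if $b=0$. The errors are uniform in $S,E,b,y_0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Taylor polynomial of $e^E$ of degree $p=L^4$. Cauchy's estimates along complex lines give
\[
|\Pi(y)-1|\le4N^{-1/4}\max\bigl(1,(2|y|/r)^p\bigr)\quad(y\in\C^\nu),\qquad
|e^{E(y)}-\Pi(y)|\le2^{-p}\quad(|y|\le r/2).
\]
The sum of $N^{-\nu/2}|\det S|^{1/2}e^{-L^{-C}|y|^2}$ over the whole lattice is $L^{O(L^3)}$. So replacing $e^E$ by $\Pi$, and then dropping the restriction $|y|\le r/2$, changes $I$ by $o(1)$.

Poisson summation now gives $I=\sum_{k\in\Z^\nu}\epsilon_kJ(b+\sqrt Nk)+o(1)$, where $|\epsilon_k|=1$ and
\[
J(b)=e^{-\pi b^{\mathsf T}S^{-1}b}\int_{\R^\nu}\Pi(S^{-1/2}z+\ii S^{-1}b)\,e^{-\pi|z|^2}dz .
\]
The Gaussian integral used here is evaluated by completing the square when $S$ is real. It extends to $\re S>0$ by analyticity.

We have $\re(b^{\mathsf T}S^{-1}b)\ge L^{-3C}|b|^2$ and $\|S^{-1}\|\le L^C$. Also $\|S^{-1/2}\|\le L^{C/2}$, because $S^{-1/2}=\pi^{-1}\int_0^\infty(S+t)^{-1}t^{-1/2}dt$. The $p$th moment of $|z|$ is at most $(\nu+p)^{p/2}$, and $r$ exceeds every fixed power of $L$. The bound on $\Pi-1$ therefore yields
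\[
J(0)=1+o(1),\qquad |J(b)|\le(1+o(1))\,e^{-L^{-3C}|b|^2}.
\]
The sum of $e^{-L^{-3C}|b+\sqrt Nk|^2}$ over $k$ factorizes over the coordinates and is at most $1+o(1)$. For $b=0$, its terms with $k\ne0$ add up to $o(1)$.
\end{proof}

\subsection{Two finite sums}
We consider sums
\[
W=\sum_{(s,\sigma)}\prod_xC_x\,\omega^{\sigma(x)Ds(x)}
\]
over $L^3$ cells, in two settings. Call a configuration \emph{good} if all its $\tau_{ij}$ satisfy $|\tau_{ij}|\le R:=N^{21/40}$. In both settings we write configurations as $(s^0+\varphi,\sigma^0+\varsigma)$, with a good reference configuration $(s^0,\sigma^0)$.

\smallskip
\noindent{\bf (B) A block.} The cells are those in $\{0,\dots,L-1\}^3$. The spins $s(x),\sigma(x)$ with $x\in\{2,\dots,L-3\}^3$ are summed. All other spins have arbitrary fixed values. As reference we take any good configuration, if there is one.

\smallskip
\noindent{\bf (T) The torus $\Z_L^3$.} Write $[j]\in\{0,1\}$ for the parity of $j$, and take
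\begin{align*}
s^0(x)&=\lfloor N/2\rfloor\bigl([x_1][x_2]+[x_2][x_3]+[x_1][x_3]\bigr),\\
\sigma^0(x)&=s^0(x)-s^0(x+\be_3)-\lfloor N/4\rfloor .
\end{align*}
Modulo $N$ and up to $O(1)$, $s^0$ is $\frac N2(x_1x_2+x_2x_3+x_1x_3)$ and $\sigma^0$ is $\frac N2(x_1+x_2)-\frac N4$. Substitution shows that
\begin{equation}\label{stat}
\tau_{ij}=O(1),\qquad Ds^0\equiv O(1),\qquad D^{\mathsf T}\sigma^0\equiv O(1)\pmod N ,
\end{equation}
where $D^{\mathsf T}$ is the transpose of the difference operator $D$.

We remove two families of zero modes from \eqref{Zcell}.

First, adding a function $f(x_1,x_2)$ to $s$ fixes every $C_x$. It multiplies the phase by $\omega^{\sum\Sigma\chi(f)}$, where $\Sigma=\sum_{x_3}\sigma$. Summing over $f$ gives a factor $N^{L^2}$ and the constraint $\chi(\Sigma)=0$, which $\sigma^0$ satisfies.

Second, the summand and $\Sigma$ are unchanged by
\[
s\mapsto s+f(x_3),\qquad \sigma\mapsto\sigma+f(x_3)-f(x_3+1).
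\]
Therefore
\begin{equation}\label{ZW}
Z_{L,L,L}=\rho^{L^3}N^{L^2+L-1}\,W,
\end{equation}
where $W$ is the sum subject to two conditions:
\begin{itemize}
\item $\varphi=0$ on the plane $x_3=0$ and on the axis $x_1=x_2=0$;
\item $\chi\bigl(\sum_{x_3}\varsigma\bigr)=0$.
\end{itemize}
The second condition expresses $\varsigma(x_1,x_2,0)$, for $x_1,x_2\ne0$, as a signed sum of $O(L)$ other entries. The remaining entries are free.

\smallskip
In both settings there are $\nu=2L^3-O(L^2)$ free entries. Let $\dot\tau_{ij}$ be the change of $\tau_{ij}$ caused by $(\varphi,\varsigma)$. It is the difference between a value of $\varphi(x)-\varphi(x+\be_3)$ and a value of $\varsigma$. Define a quadratic form in the free entries by
\[
S=\sum_x\Bigl[\frac12\sum\dot\tau_{ij}^2+\frac\ii2(\dot\tau_{11}^2+\dot\tau_{01}^2-\dot\tau_{00}^2-\dot\tau_{10}^2)-2\ii\,\varsigma D\varphi\Bigr].
\]

\begin{proposition}\label{pr:W}
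The matrix of $S$ satisfies the hypotheses of Lemma \ref{le:lap}. Moreover
\[
|W|\le(1+o(1))\,\gamma_N^{L^3}N^{\nu/2}|\det S|^{-1/2}.
\]
In setting {\rm(B)} this is uniform in the fixed spins. In setting {\rm(T)} it is an equality.
\end{proposition}

\begin{proof}
Every entry of $(\varphi,\varsigma)$ is a signed sum of $O(L^2)$ of the $\dot\tau_{ij}$. To see this, start in a given horizontal layer at a point where $\varphi(x)-\varphi(x+\be_3)$ is zero by definition. Such a point lies on the side of the block in (B), and on the axis in (T). A chain of $O(L)$ differences $\dot\tau_{ij}$ reaches any value of $\varsigma$ or of $\varphi(x)-\varphi(x+\be_3)$ in that layer. Summing in the third direction then gives $\varphi$.

This has two consequences. First, $\re S=\frac12\sum\dot\tau_{ij}^2\ge L^{-C}$ as a quadratic form, while $\|S\|\le L^C$ is clear. Second, the free entries of a good configuration are $O(L^2R)$ modulo $N$.

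By \eqref{far} and \eqref{gamma}, the configurations that are not good contribute at most
\[
\gamma_N^{L^3}N^{O(L^3)}e^{-cN^{1/20}}
\]
in absolute value. This is negligible, since $|\det S|\le L^{O(L^3)}$. It also settles the case of a block with no good configuration.

In (T), let $y$ be the vector of free entries divided by $\sqrt N$. In (B), do the same, and then move the origin to the real minimum point of $\sum\tau_{ij}^2$. This moves it by at most $L^{O(1)}N^{1/40}$. In both settings the lattice points with $|y|\le r/2$ represent distinct configurations, and they include all good ones.

On the complex ball $|y|<r$ we have $|\tau_{ij}|\le L^{O(1)}N^{11/20}$. So the errors in \eqref{near} add up to a holomorphic function bounded by $L^{O(1)}N^{-7/20}$.

In (B), the summand thus has the form required by Lemma \ref{le:lap}, times $\gamma_N^{L^3}$ and a constant of modulus at most one. The real linear term vanishes by the choice of origin, and the imaginary linear terms make up $b$.

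In (T), the first term of \eqref{near} changes by
\[
\frac{\pi\ii}2\bigl(\varphi(x+\be_1)-\varphi(x+\be_1+\be_3)-\varphi(x)+\varphi(x+\be_3)\bigr),
\]
which sums to zero over the torus. By \eqref{stat}, all other linear terms have coefficients $O(1/N)$ in $(\varphi,\varsigma)$, and the remaining constant has modulus $1+o(1)$. These linear terms can be absorbed in $E$. So Lemma \ref{le:lap} applies with $b=0$.
\end{proof}

\subsection{The determinant}

\begin{lemma}\label{le:det}
In both settings, $|\det S|^{1/L^3}\to\frac12e^{2\vo/\pi}$.
\end{lemma}

\begin{proof}
Let $S_{\rm per}$ be the form given by the same expression on all real fields $(\varphi,\varsigma)$ on $\Z_L^3$. Regroup its terms by cubes, and let $\eta_{ij}$ now refer to $\varphi$. This gives
\[
S_{\rm per}=\sum_{\rm cubes}\Bigl[\frac12\sum_{i,j}(\eta_{ij}-\varsigma)^2-\ii\,\varsigma\,(\chi_0+\chi_1)\Bigr],
\]
where $\chi_0$ and $\chi_1$ are the mixed differences of $\varphi$ on the bottom and top faces of the cube.

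Put $\mathsf s_j=\sin(k_j/2)$ and $\mathsf c_j=\cos(k_j/2)$. The Fourier transform splits $S_{\rm per}$ into the blocks
\[
\begin{pmatrix}
2&4\ii(\mathsf s_1\mathsf s_2\mathsf c_3+\mathsf c_1\mathsf c_2\mathsf s_3)\\
4\ii(\mathsf s_1\mathsf s_2\mathsf c_3-\mathsf c_1\mathsf c_2\mathsf s_3)&8\mathsf s_3^2
\end{pmatrix},\qquad k\in\tfrac{2\pi}L\Z_L^3 .
\]
Such a block has determinant
\[
\delta(k)=16\,\mathsf s_1^2\mathsf s_2^2\mathsf s_3^2\Bigl(1+\sum_{j=1}^3\cot^2\frac{k_j}2\Bigr).
\]
If no $k_j$ is zero, both of its singular values lie in $[L^{-C},C]$. There are only $O(L^2)$ other blocks.

Extend $S$ by an identity matrix to the size of $S_{\rm per}$. The two matrices then differ by a matrix of rank $O(L^2)$. So their singular values interlace with a shift of $O(L^2)$. All singular values of $S$ lie in $[L^{-C},L^C]$. It follows that
\[
\log|\det S|=\sum_{k_1,k_2,k_3\ne0}\log\delta(k)+O(L^2\log L).
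\]
The function $\log\delta$ is continuous off the coordinate planes, and lies between $\sum_j\log\mathsf s_j^2$ and a constant. So $L^{-3}\log|\det S|$ tends to the mean of $\log\delta$ over uniformly distributed $k$.

The variables $X_j=\cot(k_j/2)$ are independent standard Cauchy variables. In polar coordinates one finds that $Y=(1+X_1^2+X_2^2)^{1/2}$ has density $4/(\pi(1+y^2))$ on $(1,\infty)$. For fixed $Y$, the mean of $\log(Y^2+X_3^2)$ is $2\log(1+Y)$. The mean of $\log\mathsf s_j^2$ is $-2\log2$. Finally,
\[
\int_1^\infty\frac{\log(1+y)}{1+y^2}\,dy=\int_0^1\frac{\log(1+y)-\log y}{1+y^2}\,dy=\frac\pi8\log2+\frac{\vo}4 .
\]
So the mean of $\log\delta$ is
\[
4\log2-6\log2+\frac8\pi\Bigl(\frac\pi8\log2+\frac{\vo}4\Bigr)=\frac{2\vo}\pi-\log2 .\qedhere
\]
\end{proof}

\subsection{Passage to the infinite lattice}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $\mathcal K=\sqrt2\,N\rho\,\gamma_N\,e^{-\vo/\pi}$. Since $N\rho\to\mu$, \eqref{gamma} shows that $\mathcal K$ is asymptotic to the right side of \eqref{asym}. Note also that $N^{1/L}\to1$.

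\emph{Lower bound.} The matrix $T_{l,m}$ has size $N^{lm}$, so $|Z_{l,m,n}|\le N^{lm}\spr(T_{l,m})^n$. By \eqref{spr},
\[
\limsup_{n'\to\infty}|Z_{l,m,n'}|^{1/lmn'}\ge N^{-1/n}\,|Z_{l,m,n}|^{1/lmn}.
\]
The same argument works in the other two directions. Starting from the torus $\Z_L^3$ and enlarging one side at a time, we get
\[
\kappa_N\ge N^{-3/L}|Z_{L,L,L}|^{1/L^3}.
\]
By \eqref{ZW}, Proposition \ref{pr:W} and Lemma \ref{le:det}, the right side is $(1+o(1))\mathcal K$.

\emph{Upper bound.} Keep $N$ fixed, and let all sides of a torus with $M$ sites tend to infinity. Cover all but $o(M)$ of its cells by disjoint blocks as in (B). In \eqref{Zcell}, fix every spin that is not summed in some block. There are $O(M/L)+o(M)$ such spins.

A spin summed in a block occurs only in the factors of that block. So for each choice of the fixed spins, the remaining sum is a product of sums of type (B) and of $o(M)$ factors bounded by $G$. Hence
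\[
\kappa_N\le N^{O(1/L)}\,\rho\,\max|W|^{1/L^3},
\]
where the maximum is over the fixed spins in (B). By Proposition \ref{pr:W} and Lemma \ref{le:det}, this is at most $(1+o(1))\mathcal K$.

This proves \eqref{asym}. The right side of \eqref{BB} is bounded in $N$, because $\kappa_2$ is finite and positive by Theorem \ref{th:bounds}. So \eqref{BB} fails for all large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} F.~C.~Alcaraz and M.~T.~Batchelor,
Anomalous bulk behaviour in the free parafermion $Z(N)$ spin chain,
Phys. Rev. E {\bf 97} (2018) 062118.

\bibitem{B83} R.~J.~Baxter,
On Zamolodchikov's solution of the tetrahedron equations,
Commun. Math. Phys. {\bf 88} (1983) 185--205.

\bibitem{B86} R.~J.~Baxter,
The Yang--Baxter equations and the Zamolodchikov model,
Physica D {\bf 18} (1986) 321--347.

\bibitem{BB92} V.~V.~Bazhanov and R.~J.~Baxter,
New solvable lattice models in three dimensions,
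J. Stat. Phys. {\bf 69} (1992) 453--485.

\bibitem{BB93} V.~V.~Bazhanov and R.~J.~Baxter,
Star-triangle relation for a three-dimensional model,
J. Stat. Phys. {\bf 71} (1993) 839--864; arXiv:hep-th/9212050.

\bibitem{BKMS} V.~V.~Bazhanov, R.~M.~Kashaev, V.~V.~Mangazeev and S.~M.~Sergeev,
Quantum dilogarithms and new integrable lattice models in three dimensions,
arXiv:2512.23338.

\bibitem{BS} V.~V.~Bazhanov and S.~M.~Sergeev,
Zamolodchikov's tetrahedron equation and hidden structure of quantum groups,
J. Phys. A {\bf 39} (2006) 3295--3310.

\bibitem{BM} H.~E.~Boos and V.~V.~Mangazeev,
Some exact results for the three-layer Zamolodchikov model,
arXiv:hep-th/0008085.

\bibitem{GL} S.~Garoufalidis and T.~T.~Q.~L\^e,
Asymptotics of the colored Jones function of a knot,
Geom. Topol. {\bf 15} (2011) 2135--2180.

\bibitem{K} R.~M.~Kashaev,
The hyperbolic volume of knots from the quantum dilogarithm,
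Lett. Math. Phys. {\bf 39} (1997) 269--275.

\bibitem{KMS} R.~M.~Kashaev, V.~V.~Mangazeev and Yu.~G.~Stroganov,
Spatial symmetry, local integrability and tetrahedron equations in the Baxter--Bazhanov model,
Int. J. Mod. Phys. A {\bf 8} (1993) 587--601.

\bibitem{KOS} A.~Kuniba, M.~Okado and S.~Sergeev,
Tetrahedron equation and generalized quantum groups,
J. Phys. A {\bf 48} (2015) 304001; arXiv:1503.08536.

\bibitem{SMS} S.~M.~Sergeev, V.~V.~Mangazeev and Yu.~G.~Stroganov,
The vertex formulation of the Bazhanov--Baxter model,
J. Stat. Phys. {\bf 82} (1996) 31--49.

\bibitem{Z} A.~B.~Zamolodchikov,
Tetrahedron equations and the relativistic $S$-matrix of straight-strings in $2+1$ dimensions,
Commun. Math. Phys. {\bf 79} (1981) 489--505.

\end{thebibliography}

\end{document}
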